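\documentclass[a4paper,11pt,reqno]{article}
\usepackage[a4paper,scale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Hydrodynamic limit of the exclusion process of hard rectangles\\ and other extended particles at low density}
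\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the symmetric exclusion process of extended particles, in which each particle has a fixed shape and a jump is suppressed if it would create an overlap. In the plane this system is not of gradient type, its rates vanish, its equilibrium measures are not product measures, and it has frozen configurations. The existence of its hydrodynamic limit was left open by Berrens, Betz, Giesselmann and Walter. We prove it for rectangles of any size with nearest-neighbour jumps, for all initial profiles below a positive density threshold. For $2\times2$ squares the threshold is an area fraction of $2/9$. The limit is a nonlinear diffusion equation with the Green--Kubo diffusion matrix. No local equilibrium is assumed at time zero. The proof works in every dimension $d\ge2$ under a qualitative connectivity assumption, and we give examples showing that some assumption of this kind is necessary.
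\end{abstract}

\section{Introduction}

Exclusion processes whose particles cover several sites go back to the work of MacDonald, Gibbs and Pipkin on protein synthesis in 1968 \cite{MGP}. In the symmetric version one fixes a finite shape $S\subset\Z^d$ and places disjoint translates of $S$ on a discrete torus of side $N$. Each translate attempts jumps at a constant rate, and an attempt is discarded when it would produce an overlap. If $S$ is a point, this is the simple exclusion process. For other shapes it is the natural conservative dynamics of a hard-core lattice gas. Its behaviour depends on
\begin{enumerate}[(1)]
\item the dimension,
\item the shape and the set of allowed jumps,
\item the density.
\end{enumerate}
For example, the equilibrium state of $2\times2$ squares is unique at low density \cite{BM} and has columnar order at high density \cite{HP}.

The basic dynamical question is whether the density follows a closed equation on the time scale $N^2$. On the line the model is of gradient type. Sch\"onherr and Sch\"utz \cite{SS} predicted a nonlinear diffusion equation, and Berrens, Betz, Giesselmann and Walter \cite{BBGW} recently proved it. The latter authors also study rectangles in the plane. There they assume that the hydrodynamic limit exists, estimate the diffusion matrix by simulation, and leave the proof open.

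The non-gradient method of Varadhan \cite{V} and Quastel \cite{Q} does not apply as it stands. The results of \cite{FUY,FGW} require Bernoulli equilibrium measures and exchange rates bounded away from zero, and \cite{BS} also concerns product measures. The closest result is that of Varadhan and Yau \cite{VY}. They allow Gibbs measures, but need positive rates and a mixing condition at all densities. Degenerate rates have been treated for a gradient model \cite{GLT}, and for the Kob--Andersen model after softening the constraint \cite{Sh1}. For hard rectangles the rates vanish, and at high density mixing can fail and the dynamics can freeze. A low initial density does not remove these difficulties, because entropy bounds alone do not prevent dense regions from forming.

In this paper we work in the following setting:
\begin{enumerate}[(1)]
\item the hard core and the jumps are fixed, and no auxiliary dynamics is added,
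\item the initial law is arbitrary, provided that its empirical density converges,
\item the limiting initial profile stays below a threshold $\rho_*>0$.
\end{enumerate}
Our main result (Theorem \ref{thm:main}) is the convergence of the empirical density, at all times, to the unique solution of $\partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho)$. It holds whenever a sufficiently large empty cube allows any particle to be extracted (Assumption \ref{ass:unlock}). We check this for all rectangles in the plane with nearest-neighbour jumps, and for every hard core in every dimension $d\ge2$ if the jumps are long enough. To our knowledge this is the first hydrodynamic limit for these models in dimension greater than one. We do not cover the whole subcritical range of densities; see Section \ref{sec:conj}.

The proof uses the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}. Its main new ingredient is a moving particle estimate with diffusive cost that holds through \emph{any} environment (Proposition \ref{prop:move}). The idea of a mobile group of vacancies comes from kinetically constrained gases \cite{BT,Sh2}. For extended particles, however, an empty cube cannot simply travel through a dense region: the displaced particles must be stored somewhere, and the storage place must be recoverable from the current configuration. We achieve this with a family of marked blocks, which we call stations.

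This estimate gives local equilibrium, and Sobolev regularity of the truncated density, without any information on the dense phases. The stations also provide a flow whose divergence is an exact gradient. Together with a decomposition of closed forms, proved along the lines of \cite{V,VY}, this identifies the current wherever the density is below $\rho_*$. A maximum principle for the limit then shows that this is the case everywhere.

The model is defined in the next section. The plan of the proof is given in Section \ref{sec:plan}, after the statements.

\section{The model}

\subsection{Configurations}
Let $d\ge2$. We write $|\cdot|$ for the sup norm of a vector and $\Lambda_\ell=\{x\in\Z^d:|x|\le\ell\}$. Fix a finite set $A=-A\subset\Z^d$ containing $0$, and let $r=\max_{x\in A}|x|$. A set $\eta\subset\Z^d$ is \emph{admissible} if $x-y\notin A$ for all distinct $x,y\in\eta$. Particles of shape $S$ correspond to $A=S-S$.

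Let $\Omega$ be the compact space of admissible sets, and $\Omega_N$ its analogue on $\T_N^d=(\Z/N\Z)^d$. We write $\eta_x=\one\{x\in\eta\}$, $\tau_x\eta=\{y-x:y\in\eta\}$ and $\tau_xF=F\circ\tau_x$. A region is \emph{empty} if it contains no point of $\eta$. The site $x$ is \emph{free} if $x+A$ is empty, and $\iota_x$ is the indicator of this event.

\subsection{Infinitesimal generator}
Fix a finite set $\cJ=-\cJ\subset\Z^d\setminus\{0\}$. A \emph{jump} is a pair $(\eta,\eta')=(\zeta\cup x,\zeta\cup y)$, where $x$ and $y$ are free for $\zeta$ and $y-x\in\cJ$. We then write $\eta\sim\eta'$. Two configurations are \emph{connected} if a finite path of jumps joins them. Let $\eta(t)$ be the Markov chain on $\Omega_N$ with generator $N^2L_N$, where
\[
L_NF(\eta)=\sum_{\eta'\sim\eta}\big(F(\eta')-F(\eta)\big).
\]
The counting measure is reversible, with Dirichlet form $\cE(F)=\frac12\sum_{\eta\sim\eta'}(F(\eta')-F(\eta))^2$. The chain need not be irreducible, even at a fixed particle number. The empirical measure on the unit torus $\T^d$ is $\pi_t^N=N^{-d}\sum_{x\in\eta(t)}\delta_{x/N}$.

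\subsection{Gibbs measures and the diffusion matrix}
A probability measure $\nu$ on $\Omega$ is \emph{Gibbs with activity} $z\in[0,\infty)$ if, for all $x$ and all bounded measurable $\varphi$,
\begin{equation}\label{eq:gnz}
\nu[\eta_x\,\varphi(\eta\setminus x)]=z\,\nu[\iota_x\,\varphi(\eta)].
\end{equation}
Such a measure gives the same weight to the two ends of a jump. For $z\le z_*:=1/|A|$ there is only one, denoted by $\mu_z$. Its density $\bar\rho(z)=\mu_z[\eta_0]$ is $C^1$ with positive derivative, and $\bar\rho(z_*)\ge1/(2|A|)$. Its compressibility is $\chi(z)=\sum_x\Cov(\eta_0,\eta_x)=z\bar\rho'(z)$. These facts are recalled in Lemma \ref{lem:gibbs}.

A \emph{form} is an antisymmetric, translation invariant function $\xi(\eta,\eta')$ of the jumps in $\Omega$. It is \emph{local} if it depends only on the displacement and on a finite neighbourhood of the jumping particle. A vector $p\in\R^d$ and a local function $F$ define the local forms
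\[
p(\zeta\cup x,\zeta\cup y)=p\cdot(y-x),\qquad \nabla F(\eta,\eta')=\sum_{x}\big(\tau_xF(\eta')-\tau_xF(\eta)\big).
\]
For a translation invariant $\nu$, put $\langle\xi,\psi\rangle_\nu=\frac12\nu\big[\sum\xi(\eta,\eta')\psi(\eta,\eta')\big]$. The sum runs over the jumps of the particle at the origin, if there is one. We use the index $z$ when $\nu=\mu_z$, and we let $\cP_z$ be the closure of $\{\nabla F\}$ for $\|\cdot\|_z$. The symmetric matrices $\sigma$ and $D$ are defined by the Green--Kubo variational formula
\begin{equation}\label{eq:GK}
p\cdot\sigma(z)p=\inf_{F\text{ local}}\|p+\nabla F\|_z^2,\qquad D(\bar\rho(z))=\frac{\sigma(z)}{\chi(z)},\qquad 0<z\le z_*.
\end{equation}
They are Borel functions, since $p\cdot\sigma p$ is an infimum of continuous functions of $z$. The value $D(0)$ plays no role, and we take it to be the identity.

\section{Main results}

\begin{assumption}\label{ass:unlock}
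There is $R\ge r$ with the following property. If $\zeta\in\Omega$, $\zeta\cap\Lambda_R=\emptyset$ and $x$ is free for $\zeta$, then $\zeta\cup x$ and $\zeta\cup0$ are connected.
\end{assumption}

\begin{definition}
A translation invariant law $\nu$ on $\Omega$ is \emph{locked} if there is a cube $Q$ such that $\nu$-almost no configuration is connected to one with an empty translate of $Q$. Let $\rho_J$ be the infimum of the densities $\nu[\eta_0]$ of locked laws, and set
\[
\rho_*=\min\Big\{\rho_J,\frac1{2|A|}\Big\}.
\]
\end{definition}

Assumption \ref{ass:unlock} gives $\rho_J\ge|\Lambda_R|^{-1}$, so that $\rho_*>0$. Indeed, below that density there are, with positive probability, infinitely many empty translates of $\Lambda_R$. The particles of any cube can then be moved into them one at a time.

\begin{assumption}\label{ass:init}
The measures $\pi_0^N$ converge weakly, in probability, to $\rho_0(u)\dd u$, where $\rho_0$ is deterministic and $\|\rho_0\|_\infty<\rho_*$.
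\end{assumption}

Fix $T>0$. The limit equation is
\begin{equation}\label{eq:pde}
\partial_t\rho=\nabla\cdot\big(D(\rho)\nabla\rho\big),\qquad\rho(0,\cdot)=\rho_0.
\end{equation}
A \emph{weak solution} is a function $\rho\in L^2(0,T;H^1(\T^d))$, with values in $[0,\rho_*)$, that satisfies \eqref{eq:pde} against smooth test functions vanishing at time $T$. For bounded $D$ it belongs to $C([0,T];L^2)$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:unlock} and \ref{ass:init}, the matrix $D$ is bounded and uniformly positive definite on $[0,\rho_*]$, and \eqref{eq:pde} has a unique weak solution $\rho$. For every $t\in[0,T]$, every continuous $H:\T^d\to\R$ and every $\eps>0$,
\[
\lim_{N\to\infty}\mathbb P\Big(\Big|\langle\pi_t^N,H\rangle-\int_{\T^d}H(u)\rho(t,u)\,\dd u\Big|>\eps\Big)=0.
\]
\end{theorem}

\begin{proposition}\label{prop:geom}
Assumption \ref{ass:unlock} holds in each of the following cases:
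\begin{enumerate}[(a)]
\item $d=2$, the particles are $r_1\times r_2$ rectangles, and $\cJ=\{\pm e_1,\pm e_2\}$;
\item $d\ge2$, $A$ is arbitrary, and $\cJ\supset\Lambda_{r+1}\setminus\{0\}$.
\end{enumerate}
In case (a) with $r_1=r_2=2$ we have $\rho_J\ge1/9$, and hence $\rho_*=1/18$.
\end{proposition}

Case (a) is the planar model of \cite{BBGW}, up to a factor $2$ in the time scale. By symmetry, $D$ is then diagonal, and it is scalar for squares.

\begin{remark}\label{rem:barrier}
A geometric assumption is needed at every density. Take $d=2$, $A=\{0,\pm e_1,\pm e_2\}$ and nearest-neighbour jumps. A full diagonal $\{(i,i)\}$ never moves and cannot be crossed. Two parallel diagonals carry no macroscopic mass, but cut the torus into two parts that exchange no particles. So no uniformly parabolic equation describes all initial states. For $2\times2\times2$ cubes with nearest-neighbour jumps, the planar lattice generated by $(2,-1,-1)$ and $(-1,2,-1)$ is a similar barrier; it is the interlocking of cubes described in \cite{DEKP}. Case (a) therefore does not extend to $d=3$.
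\end{remark}

\subsection{Organisation of the paper}\label{sec:plan}
Section \ref{sec:move} constructs the paths along which particles are transported, and proves the bounds on $D$. Section \ref{sec:entropy} shows that every limit point of the empirical density satisfies a conservation law, with the expected current on the set $\{\rho<\rho_*\}$. It relies on the decomposition of closed forms proved in Section \ref{sec:closed}. Section \ref{sec:pde} contains the maximum principle and the uniqueness statement, and concludes the proof of Theorem \ref{thm:main}. Appendix \ref{app:gibbs} collects the equilibrium estimates, and Appendix \ref{app:geom} proves Proposition \ref{prop:geom}.

The constants $c,C>0$ may change from line to line. Unless otherwise stated, they depend only on $d$, $A$, $\cJ$ and $R$.

\subsection{Conjecture at higher densities}\label{sec:conj}
The bound $1/(2|A|)$ comes from the estimates of Appendix \ref{app:gibbs} and is not expected to be sharp. The bound $\rho_J$ reflects the existence of frozen states. For $2\times2$ squares, the lattice generated by $(2,1)$ and $(-1,2)$ admits no jump, so $1/9\le\rho_J\le1/5$. We conjecture that in case (a) the conclusion of Theorem \ref{thm:main} holds throughout the uniqueness regime if the initial law is a local Gibbs measure. We do not prove this here.

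\section{Estimates on the transport of particles}\label{sec:move}

Let $M=2|\Lambda_R|+1$. Fix a cube $B$ centred at $0$, of side $K$, tiled by translates of $\Lambda_R$ that we call \emph{cells}. We take $K$ so large that $B$ contains an admissible set $P_M\ni0$ of $M$ points, at distance greater than $r$ from $B^c$ and disjoint from some cell. This cell is called \emph{reserved}. Put $P_0=\emptyset$ and $P_1=\{0\}$.

A \emph{block} is a translate of $B$. It is a \emph{station} for $\eta$ if its content is the corresponding translate of $P_0$, $P_1$ or $P_M$. The content of a station can be replaced by any subset of $P_M$ without violating admissibility. A \emph{chain} is a sequence of distinct blocks, each obtained from the previous one by a translation $\pm Ke_i$.

\begin{proposition}\label{prop:move}
Let $x,y\in\Z^d$, and let $U_{x,y}$ be the set of $\zeta$ for which $x$ is free and $y+B$ is empty. For $\zeta\in U_{x,y}$ there is a path $\gamma(\zeta)$ of at most $C(1+|x-y|)$ jumps from $\zeta\cup x$ to $\zeta\cup y$. These jumps take place in a set of at most $C(1+|x-y|)$ sites that does not depend on $\zeta$. Each jump is used at most $C$ times by all the paths $\gamma(\zeta)$ together.
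\end{proposition}

All our paths are translation covariant and depend only on the configuration near the sites that they use. They are therefore also defined on the torus when $|x-y|\le N/4$. The Cauchy--Schwarz inequality then gives, for $F:\Omega_N\to\R$ and $|x'|\le N/4$,
\begin{equation}\label{eq:moveN}
\sum_{x\in\T_N^d}\ \sum_{\zeta\in U_{x,x+x'}}\big(F(\zeta\cup x)-F(\zeta\cup(x+x'))\big)^2\le C(1+|x'|)^2\,\cE(F).
\end{equation}
Since jumps preserve the Gibbs weight, it also gives, for every form $\xi$,
\begin{equation}\label{eq:moveZ}
\mu_z\Big[\one_{U_{x,y}}\Big(\sum_{\gamma(\zeta)}\xi\Big)^2\Big]\le \frac Cz\,(1+|x-y|)^2\,\|\xi\|_z^2 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:move}}
A \emph{short move} takes $\zeta\cup x$ to $\zeta\cup x'$, where $x$ and $x'$ are free for $\zeta$ and lie within distance $(M+2)K$ of the centre of a translate of $\Lambda_R$ that is empty for $\zeta$. By Assumption \ref{ass:unlock}, used twice, a short move is realised by a path of jumps. The validity of a given path depends on finitely many sites, so by compactness finitely many paths suffice, up to translation. We can thus realise each short move, according to a fixed local rule, by at most $C$ jumps within distance $C$ of $x$.

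\begin{lemma}\label{lem:tunnel}
Let $B_0,\dots,B_n$ be a chain, $n\ge1$. Suppose that $B_0$ is a station for $\eta$ and that $B_1,\dots,B_{n-1}$ are not. Each of the following operations can be performed by at most $Cn$ jumps within distance $C$ of the chain:
\begin{enumerate}[(a)]
\item if $B_n$ is a station, exchanging the contents of $B_0$ and $B_n$;
\item if $B_0$ is empty, moving a given particle $x\in B_n$ to the centre of $B_0$.
\end{enumerate}
At every step, outside a ball of radius $C$ around the current jump, the configuration differs from $\eta$ only as follows. The content of $B_0$, and in (a) that of $B_n$, may be another station content. In (b), the particle $x$ may be absent.
\end{lemma}

\begin{proof}
Consider an admissible set $Z$ and an ordered list of some of its points. By \emph{sliding a window of length $m$} we mean removing $m$ consecutive points of the list from $Z$, and moving this window along the list. Each step relocates one particle. Let $\mathcal L$ be the list of all particles of $B_1,\dots,B_{n-1}$, ordered block by block and, within each block, cell by cell.

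For (b), let $Z$ be $\eta$ with $B_0$ filled by $P_M$. Use the list formed by the points of $P_M$ in $B_0$, centre first, then $\mathcal L$, then $x$. Slide a window of length $M$ from the beginning to the end. This starts at $\eta$. Now delete $x$ from $Z$, delete $x$ and the centre from the list, and slide a window of length $M-1$ from the end to the beginning. This starts where the first slide stopped, and it ends at the desired configuration.

For (a), the exchange of $P_0$ and $P_1$ is (b) or its reverse. Up to reversal, the remaining case is that $B_0$ holds $P_i$, with $i\in\{0,1\}$, and $B_n$ holds $P_M$. Let $Z$ have both blocks filled by $P_M$. Slide a window of length $M-i$ along the list formed by $P_M\setminus P_i$ in $B_0$, then $\mathcal L$, then $P_M\setminus P_i$ in $B_n$.

We check that every step is a short move. It moves a particle between the two ends of a run of $M$ or $M+1$ consecutive points of the list, while the rest of the run is absent. The blocks $B_1,\dots,B_{n-1}$ are not empty, so the run lies in at most $M+1$ consecutive blocks. If the run contains a point of $P_M$ in an end block, then the reserved cell of that block is empty. Otherwise the run contains $M=2|\Lambda_R|+1$ consecutive points of $\mathcal L$. These meet at least three cells, and all the particles of a middle cell belong to the run. In both cases an empty cell is available. The last assertion follows from the construction.
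\end{proof}

The lemma has the following \emph{decoding property}. Suppose that $B_0,\dots,B_n$ is part of a known longer chain, and that $x$ is known in case (b). Then one jump of the path determines $\eta$ and the pair $(B_0,B_n)$ up to $C$ possibilities. Indeed, guess the restriction of $\eta$ to the ball. This reveals all the stations of the chain. Only boundedly many stretches between consecutive stations pass near the jump. Guess which one is being used, and guess the contents at its ends. After erasing loops, we may also assume that no path uses a jump twice.

\begin{proof}[Proof of Proposition \ref{prop:move}]
If $x\in y+B$, one short move suffices. Otherwise fix a chain $B_0=y+B,\dots,B_n\ni x$ with $n\le C|x-y|$. The configurations $\zeta\cup x$ and $\zeta\cup y$ have the same stations among $B_0,\dots,B_{n-1}$, and $B_0$ is one of them. In each of the two configurations, carry the content of $B_0$ to the last of these stations, by exchanging consecutive stations with Lemma \ref{lem:tunnel}(a). The two results differ only in one particle, which is at $x$ in the first and at the centre of the last station in the second. Lemma \ref{lem:tunnel}(b) connects them.

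This gives a path in three phases, of total length at most $Cn$. Given a jump and its phase, the decoding property determines the current operation and its initial configuration, up to $C$ possibilities. Undoing the earlier exchanges then determines $\zeta$.
\end{proof}

\subsection{The station form}\label{sec:station}
Suppose that a path $\gamma(\eta)$ starting at $\eta$ is attached to each $\eta$ in a set $U$, and consider all translates of these paths. Let $w_\gamma(\eta,\eta')$ be the number of times they use $(\eta,\eta')$, minus the number of times they use $(\eta',\eta)$. If these numbers are bounded, translation invariance and \eqref{eq:gnz} give
\begin{equation}\label{eq:pathform}
\langle\xi,w_\gamma\rangle_z=\mu_z\Big[\one_U\sum_{\gamma(\eta)}\xi\Big].
\end{equation}

Fix a direction $i$ and consider the \emph{row} of blocks $B+lKe_i$, $l\in\Z$. Let $U$ be the event that $B$ is empty and that the next station of the row, at some index $n\ge1$, is not empty. Let $\gamma$ exchange these two stations as in Lemma \ref{lem:tunnel}(a), and put $w^i=w_\gamma$. By the decoding property, $|w^i|\le C$.

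Let $w^{i,k}$ be the local form obtained by keeping only the exchanges with $n\le k$. Let $b_k$ be the indicator that, for some $|y|\le C$ and one choice of sign, none of the blocks $y\pm lKe_i+B$, $1\le l\le k/3$, is empty. For large $k$, a jump from $x$ can belong to an exchange with $n>k$ only if $\tau_xb_k=1$. By Lemma \ref{lem:gibbs}(i), $\mu_z[b_k]\le Ce^{-ck}$ for $z\le z_*$. In particular $\|w^i-w^{i,k}\|_z\to0$.

\begin{lemma}\label{lem:station}
Let $0<z\le z_*$ and $h(z)=(1+z+z^M)^{-1}$. Then $w^i$ is orthogonal to $\cP_z$, and $\langle p,w^i\rangle_z=Kzh'(z)\,p_i$ for all $p\in\R^d$. Moreover $c\le D\le C$ as quadratic forms.
\end{lemma}

\begin{proof}
Condition on the set of stations in a row and on the configuration outside them. Their contents are then independent, with probabilities $h$, $zh$ and $z^Mh$. Let $E_s$ be the indicator that the station $s$ is empty.

By \eqref{eq:pathform} and translation invariance, $\langle\nabla F,w^i\rangle_z$ is the expectation of a sum over all rows and all pairs $s<s'$ of consecutive stations. The summand is $E_s(1-E_{s'})$ times the change of $F$ under the exchange. By exchangeability, its conditional mean is that of $(E_{s'}-E_s)F$. In each row these terms telescope. The two remaining terms involve stations outside the support of $F$, and they cancel. Hence $w^i\perp\cP_z$.

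An exchange moves $1$ or $M$ particles by $-nKe_i$. Kac's formula gives $\mu_z[n\,\one\{B\text{ is a station}\}]=1$. Therefore
\[
\langle p,w^i\rangle_z=-Kp_i\,h^2(z+Mz^M)=Kzh'(z)p_i.
\]
It follows that $cz|p_i|\le(p\cdot\sigma p)^{1/2}\|w^i\|_z\le C(z\,p\cdot\sigma p)^{1/2}$. Also $p\cdot\sigma p\le\|p\|_z^2\le Cz|p|^2$. Since $cz\le\chi(z)\le Cz$, the bounds on $D$ follow.
\end{proof}

\section{Entropy method}\label{sec:entropy}

Below, $\iint$ denotes integration over $(t,u)\in[0,T]\times\T^d$. The goal of this section is the following result.

\begin{theorem}\label{thm:limit}
Every subsequence has a further subsequence along which, under a suitable coupling, $\langle\pi^N_\cdot,H\rangle\to\int H\rho(\cdot,u)\dd u$ in $L^1(0,T)$ for all continuous $H$, almost surely. The random function $\rho$ takes values in $[0,1]$ and almost surely satisfies:
\begin{enumerate}[(i)]
\item $\rho\wedge\rho_*\in L^2(0,T;H^1)$;
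\item $\partial_t\rho+\nabla\cdot j=0$ weakly, with initial datum $\rho_0$, for some $j\in L^2([0,T]\times\T^d;\R^d)$;
\item $j=-D(\rho)\nabla(\rho\wedge\rho_*)$ almost everywhere on $\cO:=\{\rho<\rho_*\}$.
\end{enumerate}
\end{theorem}

\subsection{Energy estimate and limit objects}
For a time-dependent antisymmetric function $g_t$ of the jumps in $\Omega_N$, set
\[
\Div g(\eta)=\sum_{\eta'\sim\eta}g(\eta,\eta'),\quad \Gamma g(\eta)=\sum_{\eta'\sim\eta}g(\eta,\eta')^2,\quad J^N(g)=N^{1-d}\int_0^T\Div g_t(\eta(t))\,\dd t .
\]

\begin{lemma}\label{lem:energy}
For every initial law and every $a\ge0$,
\[
\mathbb P\Big(J^N(g)>1+a+\tfrac12N^{-d}\int_0^T\Gamma g_t(\eta(t))\,\dd t\Big)\le e^{-aN^d}.
\]
\end{lemma}

\begin{proof}
For a probability $f$ on $\Omega_N$, antisymmetry and the Cauchy--Schwarz inequality give
\[
N\sum f\Div g\le N\,\cE(\sqrt f)^{1/2}\Big(2\sum f\,\Gamma g\Big)^{1/2}\le N^2\cE(\sqrt f)+\tfrac12\sum f\,\Gamma g .
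\]
So the symmetric operator $N^2L_N+N\Div g_t-\frac12\Gamma g_t$ is nonpositive. By the Feynman--Kac formula, $\exp\int_0^T(N\Div g_t-\frac12\Gamma g_t)(\eta(t))\dd t$ has mean at most $1$ when the initial law is uniform. Any initial law has density at most $2^{N^d}$ with respect to the uniform one. Markov's inequality concludes the proof.
\end{proof}

For smooth $H$ we have $N^2L_N\langle\pi^N,H\rangle=N^{1-d}\Div g$, with $g=N(H(y/N)-H(x/N))$ on a jump from $x$ to $y$. The associated martingale has variance at most $C_HN^{-d}$ per unit time. Applying Lemma \ref{lem:energy} to $\pm(t-s)^{-1/2}\one_{[s,t]}\,g$, we get
\begin{equation}\label{eq:holder}
\E\,|\langle\pi_t^N-\pi_s^N,H\rangle|\le C_H|t-s|^{1/2}.
\end{equation}
Hence $\langle\pi^N_\cdot,H\rangle$ is tight in $L^1(0,T)$.

A \emph{test form} is a finite sum $g=\sum_lG_l(t,u)w_l$, with $G_l$ continuous and $w_l$ local forms. On a jump from $x$ to $y$ in the torus, we evaluate $G_l$ at $u=(x+y)/2N$. The variables $J^N(g)$ are tight by Lemma \ref{lem:energy}. We also introduce
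\[
m_t^N=N^{-d}\sum_{x\in\T_N^d}\delta_{(x/N,\,\tau_x\eta(t))},\qquad Y^N(\dd t,\dd m)=\dd t\,\delta_{m_t^N}(\dd m).
\]
Here $m_t^N$ belongs to the compact space of probability measures on $\T^d\times\Omega$.

Pass to a subsequence and apply Skorokhod's theorem. We may assume that $\pi_0^N$, $Y^N$, $\langle\pi_\cdot^N,H\rangle$ and $J^N(g)$ converge almost surely, for $H$ and $g$ in countable uniformly dense $\mathbb Q$-vector spaces. Write the limit of $Y^N$ as $Y=\dd t\,Y_t(\dd m)$. For $Y$-almost every $(t,m)$ we have $m=\dd u\,m_u(\dd\eta)$, with $m_u$ translation invariant. Set
\[
\nu_{t,u}=\int m_u\,Y_t(\dd m),\qquad\rho(t,u)=\nu_{t,u}[\eta_0].
\]
Because $\langle\pi_\cdot^N,H\rangle$ converges strongly in $L^1(0,T)$, we have $m_u[\eta_0]=\rho(t,u)$ for almost every $(t,m,u)$.

Suppose that $|g^N_t(\eta,\eta')|\le G(t,x/N)\,b(\tau_x\eta)+o(1)$ uniformly, where $x$ is the departure site, $G$ is continuous and $b$ is local. Apply Lemma \ref{lem:energy} to the rational multiples of $g^N$, use the Borel--Cantelli lemma, and optimise over the multiple. This gives, almost surely,
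\begin{equation}\label{eq:rem}
\limsup_N|J^N(g^N)|\le C\Big(\iint G^2\,\nu_{t,u}[b^2]\Big)^{1/2}.
\end{equation}
In particular, uniformly small errors in $g^N$ can be ignored, and $J^N(g)$ has a limit $J(g)$ for every test form $g$. The same argument gives $|J(g)|^2\le C\iint\|g\|_{\nu_{t,u}}^2$. By the Riesz representation theorem there is $\xi_{t,u}$, in the closure of the test forms, such that
\begin{equation}\label{eq:riesz}
J(g)=\iint\langle\xi_{t,u},g(t,u)\rangle_{\nu_{t,u}},\qquad\iint\|\xi_{t,u}\|^2_{\nu_{t,u}}\le C.
\end{equation}
Define $j$ by $p\cdot j(t,u)=\langle\xi_{t,u},p\rangle_{\nu_{t,u}}$. Dynkin's formula for $\langle\pi_t^N,H(t,\cdot)\rangle$ now yields Theorem \ref{thm:limit}(ii).

\subsection{Local equilibrium}
Let $z_0=\bar\rho^{-1}(\rho_*)\le z_*$ and $\hat z=\bar\rho^{-1}(\rho\wedge\rho_*)$. The next result contains Theorem \ref{thm:limit}(i).

\begin{proposition}\label{prop:loceq}
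Almost surely, $\nu_{t,u}=\mu_{\hat z(t,u)}$ almost everywhere on $\cO$, and $\hat z\in L^2(0,T;H^1)$.
\end{proposition}

\begin{proof}
Let $f_t$ be the law of $\eta(t)$. The entropy $\sum f_t\log f_t$ lies in $[-N^d\log2,0]$ and decreases at rate at least $4N^2\cE(\sqrt{f_t})$. Therefore
\begin{equation}\label{eq:dirichlet}
\int_0^T\cE(\sqrt{f_t})\,\dd t\le N^{d-2}.
\end{equation}

\emph{Step 1: a two-point estimate.} Let $a_0$ and $a_1$ be the indicators of $\eta\cap B=P_0$ and $\eta\cap B=P_1$. For a local function $\varphi$, put $\varphi^-=\eta_0\,\varphi(\eta\setminus0)$, $\varphi^+=\iota_0\,\varphi$ and
\[
W_\varphi(\nu,\nu')=\nu[\varphi^-]\,\nu'[a_0]-\nu[\varphi^+]\,\nu'[a_1].
\]
We claim that, for $|v|\le1/8$,
\begin{equation}\label{eq:twopoint}
\E\int Y(\dd t,\dd m)\int_{\T^d}W_\varphi(m_u,m_{u+v})^2\,\dd u\le C_\varphi|v|^2.
\end{equation}
Let $\theta$ be a smooth probability density supported in $\{|u|\le\delta\}$, with $\delta<1/32$. For fixed $u$, define $X=\sum_{x,y}c_{x,y}V_{x,y}$, where
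\[
c_{x,y}=N^{-2d}\theta(u-x/N)\,\theta(u+v-y/N),\qquad V_{x,y}=\tau_x\varphi^-\,\tau_ya_0-\tau_x\varphi^+\,\tau_ya_1 .
\]
Thus $X$ is $W_\varphi$ evaluated on the mollified empirical profile. If $|x-y|$ exceeds a constant depending on $\varphi$, then for every function $F$,
\[
\sum_\eta F\,V_{x,y}=\sum_{\zeta\in U_{x,y}}\varphi(\tau_x\zeta)\big(F(\zeta\cup x)-F(\zeta\cup y)\big).
\]
The other pairs $(x,y)$ have total weight $o(1)$. Take $F=f_tX$, and note that adding a particle changes $X$ by $o(1)$. The Cauchy--Schwarz inequality gives
\[
\sum f_tX^2\le C_\varphi\Big(\sum f_tX^2\Big)^{1/2}\Big(\sum_{x,y}c_{x,y}\sum_{\zeta\in U_{x,y}}\big(\sqrt{f_t(\zeta\cup x)}-\sqrt{f_t(\zeta\cup y)}\big)^2\Big)^{1/2}+o(1).
\]
The integral $\int c_{x,y}\,\dd u$ depends only on $y-x$. So \eqref{eq:moveN} and \eqref{eq:dirichlet} yield
\[
\iint\sum f_tX^2\le C_\varphi(|v|+\delta)^2+o(1).
\]
Letting $N\to\infty$ and then $\delta\to0$ proves \eqref{eq:twopoint}.

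\emph{Step 2: the local states.} For $x\in\cJ$, repeat this computation with $X=N^{-d}\sum_yG(y/N)\tau_yV$, where $G$ is continuous and
\[
V=\eta_0\,(\iota_x\varphi)(\eta\setminus0)-\eta_x\,(\iota_0\varphi)(\eta\setminus x).
\]
Only single jumps are involved, so $\sum f_tX^2\le C_{G,\varphi}(N^{-d}\cE(\sqrt{f_t}))^{1/2}+o(1)$. Hence $m_u[V]=0$: for almost every $(t,m,u)$, the measure $m_u$ gives the same weight to the two ends of a jump. Moreover, \eqref{eq:twopoint} with $v=0$ gives $W_\varphi(m_u,m_u)=0$ for all local $\varphi$. There are two cases.
\begin{itemize}
\item If $m_u[a_0]>0$, then $m_u$ satisfies \eqref{eq:gnz} with $z=m_u[a_1]/m_u[a_0]$.
\item If $m_u[a_0]=0$, then almost surely no block is empty. Jumps preserve null sets, so $m_u$ is locked and its density is at least $\rho_J$. In this case we set $z=\infty$.
\end{itemize}
For $z_*<z<\infty$, the density is at least $z/(1+|A|z)\ge1/(2|A|)$ by Lemma \ref{lem:gibbs}(i). It follows that $m_u[\eta_0]<\rho_*$ exactly when $z<z_0$, and then $m_u=\mu_z$. Since $m_u[\eta_0]=\rho(t,u)$, we get $z\wedge z_0=\hat z(t,u)$, and the first assertion follows.

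\emph{Step 3: regularity.} Let $\nu,\nu'$ be two states as in Step 2, with activities $z>z'$ and $z'<z_0$. Then $\nu'[a_0]\ge c$, and
\[
W_\varphi(\nu,\nu')=\nu'[a_0]\big(\nu[\varphi^-]-z'\nu[\varphi^+]\big).
\]
If $z<\infty$, Lemma \ref{lem:gibbs}(i) gives, for $\varphi=1$,
\[
W_1(\nu,\nu')\ge c\,\frac{z-z'}{1+|A|z}\ge\frac c2\,(z\wedge z_0-z').
\]
If $z=\infty$, enumerate $B=\{x_1,\dots,x_n\}$ and let $\alpha_l=\nu(\{x_1,\dots,x_l\}\text{ is empty})$. Let $\varphi_l$ be the indicator that $\{x_1-x_l,\dots,x_{l-1}-x_l\}$ is empty. Then $\nu[\varphi_l^-]=\alpha_{l-1}-\alpha_l$ and $\nu[\varphi_l^+]\le\alpha_l$, so that
\[
\alpha_{l-1}\le(1+z_*)\alpha_l+C|W_{\varphi_l}(\nu,\nu')|.
\]
As $\alpha_0=1$ and $\alpha_n=0$, we get $\sum_l|W_{\varphi_l}(\nu,\nu')|\ge c$.

In both cases $|z\wedge z_0-z'|$ is controlled by finitely many $|W_\varphi|$. Using \eqref{eq:twopoint} for $v$ and $-v$, we obtain $\E\iint|\hat z(t,u+v)-\hat z(t,u)|^2\le C|v|^2$. By Fatou's lemma, the difference quotients in each coordinate direction are almost surely bounded in $L^2$ along a sequence. This proves the second assertion.
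\end{proof}

\subsection{The current}
It remains to prove Theorem \ref{thm:limit}(iii). On $\{\rho=0\}$ both sides vanish almost everywhere, so we consider $(t,u)\in\cO$ with $\hat z>0$. A form is \emph{closed} if, for $\mu_z$-almost every $\eta$, its sum along every closed path starting at $\eta$ is zero.

\begin{lemma}\label{lem:xi}
Almost surely, for almost every such $(t,u)$, the form $\xi_{t,u}$ is closed, is orthogonal to $\cP_{\hat z}$, and satisfies
\begin{equation}\label{eq:slope}
\langle\xi_{t,u},w^i\rangle_{\hat z}=-Kh'(\hat z)\,\partial_i\hat z,\qquad i=1,\dots,d.
\end{equation}
\end{lemma}

Assume the lemma, and let $\Pi$ be the orthogonal projection onto $\cP_{\hat z}^\perp$. By Theorem \ref{thm:closed} below, $\xi_{t,u}=\Pi q$ for some $q\in\R^d$. Then \eqref{eq:GK} gives $j=\sigma(\hat z)q$. By Lemma \ref{lem:station}, the left side of \eqref{eq:slope} equals $K\hat zh'(\hat z)q_i$, so $q=-\nabla\hat z/\hat z$. Hence
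\[
j=-\sigma(\hat z)\nabla\hat z/\hat z=-D(\rho)\nabla(\rho\wedge\rho_*),
\]
which completes the proof of Theorem \ref{thm:limit}.

\begin{proof}[Proof of Lemma \ref{lem:xi}]
\emph{Orthogonality.} Let $G$ be smooth and $F$ local. Apply Dynkin's formula to $N^{-d-1}\sum_yG(t,y/N)\tau_yF$. This function and its time derivative are $O(1/N)$, and the martingale has variance $O(N^{-d})$. The generator term is $J^N(G\nabla F+O(1/N))$. So $J(G\nabla F)=0$. By \eqref{eq:riesz}, with countably many $G$ and $F$, we get $\xi_{t,u}\perp\cP_{\hat z}$ almost everywhere.

\emph{Closedness.} Let $\gamma$ be a fixed closed sequence of jumps that can be performed on a cylinder event $U$. Give weight $G(t,y/N)$ to its translate by $y$. The resulting flow has zero divergence and equals $Gw_\gamma+O(1/N)$. So $J(Gw_\gamma)=0$. There are countably many pairs $(U,\gamma)$, and \eqref{eq:pathform} shows that $\xi_{t,u}$ is closed.

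\emph{Proof of \eqref{eq:slope}.} Fix $\eps\in(0,1/4)$ and let $n=\lfloor\eps N/K\rfloor$. For $y\in\T_N^d$, consider the segment of blocks $y+lKe_i+B$, $0\le l\le n$. Let $g^y$ be the sum of the unit flows along all exchanges of two consecutive stations of this segment, the first empty and the second not. With the notation of Lemma \ref{lem:station}, its divergence telescopes:
\begin{equation}\label{eq:telescope}
\Div g^y=\sum_{s<s'\text{ consecutive}}(E_s-E_{s'})=E_{\rm first}-E_{\rm last}.
\end{equation}
Here first and last refer to the stations of the segment, and the right side is $0$ if there are none.

For continuous $H$, set $g^N_t=n^{-1}\sum_yH(t,y/N)g^y$ and $H_\eps(t,u)=\int_0^1H(t,u-s\eps e_i)\,\dd s$. Consider an exchange that uses a jump from $x$. If its length is at most $k$ blocks, its weight in $g^N$ is $H_\eps(t,x/N)+o(1)$. Whatever its length, its weight is at most $|H|_\eps(t,x/N)+o(1)$ in absolute value, because every segment containing it passes near $x$. By Section \ref{sec:station},
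\begin{equation}\label{eq:approx}
|g^N-H_\eps w^{i,k}|\le C\,|H|_\eps\,\tau_xb_k+o(1).
\end{equation}

We now evaluate $J^N(g^N)$ in two ways. First, up to an error bounded by a translate of $b_k$, each term on the right of \eqref{eq:telescope} is a local function of the $k$ blocks at the corresponding end of the segment. The $\mu_z$-mean of this function tends to $h(z)$ as $k\to\infty$. Second, we use \eqref{eq:approx}, \eqref{eq:rem} and \eqref{eq:riesz}. Let $N\to\infty$ and then $k\to\infty$. On $\cO$ we apply Proposition \ref{prop:loceq}, and on $\cO^c$ we use only that $b_k$ and $w^{i,k}$ are bounded. Writing $F^\eps(t,u)=F(t,u+\eps e_i)$, we find
\[
\Big|\frac K\eps\iint H\big(h(\hat z)-h(\hat z^\eps)\big)-\iint_{\cO}H_\eps\langle\xi,w^i\rangle_{\hat z}\Big|\le\frac C\eps\iint|H|\big(\one_{\cO^c}+\one_{\cO^c}^\eps\big)+C\Big(\iint_{\cO^c}|H|_\eps^2\Big)^{1/2}.
\]
Almost surely this holds for all rational $\eps$ and a countable dense family of $H$. By approximation in $L^2$, it holds for all bounded measurable $H$.

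Take $H$ vanishing outside $\{\hat z\le z_1\}$, where $z_1<z_0$. Then $H\one_{\cO^c}=0$, and
\[
|H|\,\one_{\cO^c}^\eps\le\|H\|_\infty\,\frac{|\hat z^\eps-\hat z|^2}{(z_0-z_1)^2}.
\]
Since $\hat z\in L^2(0,T;H^1)$, the first error term is $O(\eps)$. The second tends to $0$ because $|H|_\eps\to|H|$ in $L^2$. Letting $\eps\to0$ gives \eqref{eq:slope} on $\{\hat z\le z_1\}$, and $z_1<z_0$ was arbitrary.
\end{proof}

\section{Decomposition of closed forms}\label{sec:closed}

\begin{theorem}\label{thm:closed}
Let $0<z<z_0$. If $\xi$ is closed and $\|\xi\|_z<\infty$, then $\xi-q\in\cP_z$ for some $q\in\R^d$.
\end{theorem}

As in \cite{V,VY}, we integrate the form in a large box, take a conditional expectation and estimate the boundary terms. We write $\mu=\mu_z$. In this section the constants may depend on $z$ and $\xi$.

\begin{proof}
\emph{Step 1: the slope.} Almost every $\zeta$ has empty blocks. So Proposition \ref{prop:move} connects $\zeta\cup x$ to $\zeta\cup y$ whenever $x$ and $y$ are free. Let $\omega_{x,y}(\zeta)$ be the sum of $\xi$ along a connecting path. By closedness it does not depend on the path, and $\omega_{x,y}+\omega_{y,y'}=\omega_{x,y'}$.

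The linear map $\xi\mapsto(1+|x-y|)^{-1}\one_{U_{x,y}}\sum_{\gamma(\zeta)}\xi$ is bounded uniformly in $x,y$, both on $L^2$, by \eqref{eq:moveZ}, and on $L^\infty$. Splitting $\xi$ into a bounded part and a part that is small in $L^2$, we see that
\begin{equation}\label{eq:UI}
\text{the family }\ (1+|x-y|)^{-2}\,\one_{U_{x,y}}\,\omega_{x,y}^2\ \text{ is uniformly integrable.}
\end{equation}

Let $\hat x$ be the first of the points $x,x+Ke_1,x+2Ke_1,\dots$ whose block is empty. By Lemma \ref{lem:gibbs}(i), $|\hat x-x|$ has exponential tails. Summing over the values of $\hat x,\hat y$ and using \eqref{eq:moveZ} with the Cauchy--Schwarz inequality, we find that $\kappa(x,y)=\omega_{\hat x,\hat y}$ is integrable. It is a stationary additive cocycle. Put $q_i=\mu[\kappa(0,e_i)]$. Since $\mu$ is mixing, the ergodic theorem along each axis gives $\mu|\kappa(0,y)-q\cdot y|=o(|y|)$.

Replace $\xi$ by $\xi-q$, so that $\mu|\kappa(0,y)|=o(|y|)$. We must show that $\xi\in\cP_z$. On $U_{x,y}$ we have $\omega_{x,y}=\omega_{x,\hat x}+\kappa(x,y)$, and this is $o(|x-y|)$ in probability. By \eqref{eq:UI},
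\begin{equation}\label{eq:sublin}
\mu\big[\one_{U_{x,y}}\,\omega_{x,y}^2\big]=o(|x-y|^2)\qquad\text{as }|x-y|\to\infty.
\end{equation}

\emph{Step 2: a potential.} Fix $\alpha$ with $\bar\rho(z)<\alpha<1/(2|A|)$, and let $\Lambda=\Lambda_{3\ell}$ with $\ell$ large. Let $\cG$ be the event that $|\eta\cap\Lambda|\le\alpha|\Lambda|$ and that $y+B$ is empty for at least $c\ell^d$ sites $y\in\Lambda_{5\ell}\setminus\Lambda_{4\ell}$. For small $c$, the ergodic theorem gives $\mu(\cG)\to1$. Averaging $\omega_{x,x'}^2\le2\omega_{x,y}^2+2\omega_{x',y}^2$ over these sites $y$ and using \eqref{eq:sublin}, we get
\begin{equation}\label{eq:omega}
\max_{x,x'\in\Lambda}\mu\big[\iota_x\iota_{x'}\one_\cG(\eta\cup x)\,\omega_{x,x'}^2\big]=o(\ell^2).
\end{equation}
Partition the configurations into classes according to $\eta\setminus\Lambda$ and $|\eta\cap\Lambda|$. The event $\cG$ is a union of classes, and $\mu$ is conditionally uniform on each class. By Lemma \ref{lem:gap} and closedness, on almost every class in $\cG$ there is a unique function $\Phi$ of mean zero such that
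\[
\Phi(\zeta\cup x')-\Phi(\zeta\cup x)=\omega_{x,x'}(\zeta),\qquad x,x'\in\Lambda.
\]
Set $\Phi=0$ outside $\cG$. Lemma \ref{lem:gap}, \eqref{eq:gnz} and \eqref{eq:omega} give
\begin{equation}\label{eq:Phi}
\mu[\Phi^2]=o(\ell^{d+2}).
\end{equation}

\emph{Step 3: boundary terms.} Let $\cF_k$ be generated by $\eta\cap\Lambda_k$, and let $F_k=\mu[\Phi\,|\,\cF_k]$. Martingale increments are orthogonal, so we can choose $k\in[\ell/2,\ell]$ with
\begin{equation}\label{eq:layer}
\mu[(F_{k+r}-F_k)^2]=o(\ell^{d+1}).
\end{equation}
Put $F=F_k$ and $\mathsf D_xF=F(\eta\cup x)-F(\eta)$. Let $\partial$ be the set of sites of $\Lambda_k$ within distance $r+\max_{y\in\cJ}|y|$ of $\Lambda_k^c$. We claim that
\begin{equation}\label{eq:boundary}
\sum_{x\in\partial}\mu\big[\iota_x(\mathsf D_xF)^2\big]=o(\ell^{d+1}).
\end{equation}
Suppose that $x$ is free for $\eta\cap\Lambda_k$. Then $\mu[\iota_x|\cF_k]\ge c$ by Lemma \ref{lem:gibbs}(i). By \eqref{eq:gnz}, $F(\eta\cup x)=\mu[\iota_x\Phi(\eta\cup x)|\cF_k]/\mu[\iota_x|\cF_k]$. Therefore
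\begin{equation}\label{eq:split}
\mu[\iota_x|\cF_k]\;\mathsf D_xF=\mu[\iota_x\mathsf D_x\Phi\,|\,\cF_k]+\Cov(F_{k+r},\iota_x\,|\,\cF_k).
\end{equation}
By Lemma \ref{lem:gibbs}(ii), the conditional covariance matrix of the variables $\iota_x$ has bounded operator norm. So the squares of the last terms in \eqref{eq:split} sum to at most $C\Var(F_{k+r}|\cF_k)$. This has mean $o(\ell^{d+1})$ by \eqref{eq:layer}.

For the other term, let $V=\Lambda\setminus\Lambda_{\ell+r}$ and $\bar\iota=|\Lambda|^{-1}\sum_{y\in V}\iota_y$. If $|\eta\cap\Lambda|\le\alpha|\Lambda|$, then $\bar\iota\ge1-3^{-d}-\alpha|A|-o(1)\ge1/3$. Otherwise $\Phi$ vanishes at $\eta$ and at all configurations obtained by adding a particle. With $g=\iota_x/\max(\bar\iota,1/3)$, we thus have in both cases
\[
\iota_x\mathsf D_x\Phi=\frac g{|\Lambda|}\sum_{y\in V}\iota_y\big(\mathsf D_y\Phi+\one_\cG(\eta\cup x)\,\omega_{y,x}\big).
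\]
The part containing $\omega$ has $L^2$ norm $o(\ell)$ by \eqref{eq:omega}. Removing a particle at $y\in V$ changes $g$ by $O(1/|\Lambda|)$. By \eqref{eq:gnz}, the conditional expectation of the remaining part is therefore
\[
\mu\big[\Phi\,\big(gX+O(1/|\Lambda|)\big)\,\big|\,\cF_k\big],\qquad X=\frac1{|\Lambda|}\sum_{y\in V}\Big(\frac{\eta_y}z-\iota_y\Big).
\]
The summand at $y$ depends only on $y+A$, and it has mean zero given all sites other than $y$. Hence $\mu[X^2|\cF_k]\le C/|\Lambda|$. By the conditional Cauchy--Schwarz inequality and \eqref{eq:Phi}, this part also has $L^2$ norm $o(\ell)$. Since $|\partial|\le C\ell^{d-1}$, we obtain \eqref{eq:boundary}.

\emph{Step 4: conclusion.} Let $\psi\in\cP_z^\perp$. By translation invariance,
\[
0=\langle\nabla F,\psi\rangle_z=\tfrac12\,\mu\Big[\sum_{\eta'\sim\eta}\big(F(\eta')-F(\eta)\big)\psi(\eta,\eta')\Big].
\]
For a jump from $x$ to $y$ with $x+A$ and $y+A$ inside $\Lambda_k$, we have $F(\eta')-F(\eta)=\mu[\one_\cG\,\xi(\eta,\eta')|\cF_k]$. By martingale convergence and $\mu(\cG)\to1$, this differs from $\xi(\eta,\eta')$ by $o(1)$ in $L^2$, uniformly over the jumps at distance at least $\sqrt\ell$ from $\Lambda_k^c$. It is always bounded in $L^2$. So these jumps contribute $|\Lambda_k|\langle\xi,\psi\rangle_z+o(\ell^d)$.

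Only $O(\ell^{d-1})$ other pairs $(x,y)$ contribute. For them, write $F(\zeta\cup y)-F(\zeta\cup x)=\mathsf D_yF(\zeta)-\mathsf D_xF(\zeta)$. By \eqref{eq:boundary}, their total is at most $C\ell^{(d-1)/2}\,o(\ell^{(d+1)/2})=o(\ell^d)$. Dividing by $|\Lambda_k|$ and letting $\ell\to\infty$, we get $\langle\xi,\psi\rangle_z=0$. Hence $\xi\in\cP_z$.
\end{proof}

\section{Existence and uniqueness for the limit PDE}\label{sec:pde}

The first argument below uses the convexity inequality of Alt and Luckhaus \cite{AL}. The second is a doubling of variables, in the spirit of the anisotropic theory of Chen and Perthame \cite{CP}. Neither needs continuity of $D$.

\begin{proposition}\label{prop:max}
If $\rho$ takes values in $[0,1]$ and satisfies (i)--(iii) of Theorem \ref{thm:limit}, then $\rho\le\rho_1:=\|\rho_0\|_\infty$ almost everywhere. In particular, $\rho$ is a weak solution of \eqref{eq:pde}.
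\end{proposition}

\begin{proof}
Let $g(a)=(a\wedge\rho_*-\rho_1)^+$ and $G(a)=\int_0^ag$. Then $G$ is convex and vanishes exactly on $[0,\rho_1]$. By (i), $g(\rho)\in L^2(0,T;H^1)$, with
\[
\nabla g(\rho)=\one\{\rho_1<\rho<\rho_*\}\,\nabla(\rho\wedge\rho_*).
\]
So (iii) gives $j\cdot\nabla g(\rho)\le0$ almost everywhere. Extend $\rho$ by $\rho_0$ and $j$ by $0$ for negative times. By convexity and (ii), for $\delta>0$ and almost every $t$,
\[
\int_{\T^d}\big(G(\rho_t)-G(\rho_{t-\delta})\big)\le\int_{\T^d}g(\rho_t)(\rho_t-\rho_{t-\delta})=\int_{\T^d}\nabla g(\rho_t)\cdot\int_{t-\delta}^tj_s\,\dd s.
\]
Integrate over $t\in(0,t_1)$, divide by $\delta$ and let $\delta\to0$. For almost every $t_1$ this gives $\int G(\rho_{t_1})\le\int G(\rho_0)=0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Equation \eqref{eq:pde} has at most one weak solution.
\end{proposition}

\begin{proof}
Let $\rho=\rho(t,u)$ and $\rho'=\rho'(t,v)$ be two solutions, with gradients $P$ and $P'$. Let $\phi=\phi(u-v)$ be a smooth mollifier, and let $\beta$ be a smooth convex approximation of the absolute value. Both solutions lie in $L^2(0,T;H^1)$ and have time derivatives in $L^2(0,T;H^{-1})$, so the chain rule applies. Integrating by parts and using $\nabla_u\phi=-\nabla_v\phi$, we get
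\[
\frac{\dd}{\dd t}\int\beta(\rho-\rho')\,\phi=-\int\beta''(\rho-\rho')\,\phi\;\big(D(\rho)P-D(\rho')P'\big)\cdot(P-P'),
\]
where the integrals are over $(u,v)$. Put $S=D^{1/2}$ and $Q(a,b)=D(a)+D(b)-2S(a)S(b)$. The scalar product above equals $|S(\rho)P-S(\rho')P'|_2^2-P\cdot Q(\rho,\rho')P'$. So the right side is at most
\[
\int\phi\;P\cdot\theta(\rho,\rho')P'=\sum_{i,l}\int\Theta_{il}(\rho,\rho')\,\partial_{u_i}\partial_{v_l}\phi,
\]
where $\theta(a,b)=\beta''(a-b)Q(a,b)$ and $\Theta(a,b)=\int_0^a\int_0^b\theta$. This identity holds for smooth $\theta$ by two integrations by parts, and for bounded Borel $\theta$ by a monotone class argument.

We have $|Q(a,b)|\le C|S(a)-S(b)|$. By the continuity of translations in $L^1$, $\|\Theta\|_\infty\le\|\theta\|_{L^1}\to0$ as $\beta$ tends to the absolute value. Hence
\[
\int|\rho(t,u)-\rho'(t,v)|\,\phi\le\int|\rho_0(u)-\rho_0(v)|\,\phi.
\]
Letting $\phi$ tend to a Dirac mass gives $\rho=\rho'$.
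\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The bounds on $D$ are in Lemma \ref{lem:station}. By Theorem \ref{thm:limit} and Proposition \ref{prop:max}, every limit point is almost surely a weak solution of \eqref{eq:pde}. So a solution exists, and it is unique by Proposition \ref{prop:unique}. Thus, for smooth $H$, the whole sequence $\langle\pi_\cdot^N,H\rangle$ converges in probability in $L^1(0,T)$ to the continuous function $t\mapsto\int H\rho(t,u)\,\dd u$. By \eqref{eq:holder}, it converges at every fixed time. Continuous $H$ follow by uniform approximation.\qed

\appendix

\section{Equilibrium estimates}\label{app:gibbs}

The results of this appendix are standard. We give the short arguments that fix the constants.

\begin{lemma}\label{lem:gibbs}
\begin{enumerate}[(i)]
\item Let $\nu$ be Gibbs with activity $z$. Given the configuration outside a finite set $V$, this set is empty with probability at least $(1+z)^{-|V|}$. If $\nu$ is translation invariant, then $\nu[\eta_0]=z\nu[\iota_0]$ and $\nu[\iota_0]\ge1/(1+|A|z)$.
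\item For $z\le z_*$, the Gibbs measure is unique and mixing. Moreover $\sum_y|\Cov(\iota_x,\iota_y\,|\,\cF_k)|\le C$ for all $x$ and $k$.
\item On $[0,z_*]$, the function $\bar\rho$ is $C^1$, $z\bar\rho'=\chi$ and $\bar\rho'\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:gnz} and the union bound $\nu[\iota_0]\ge1-|A|\nu[\eta_0]$.

For (ii) we use disagreement percolation \cite{BM}. For the hard-core model on any graph, the total variation distance between the laws induced on a set by two boundary conditions is at most the probability that this set is joined to the boundary in site percolation with parameter $z/(1+z)$. Our graph has degree $|A|-1$, and $(|A|-1)z/(1+z)<1$. So this probability decays exponentially with the distance, uniformly over subgraphs, which proves (ii).

The same bound gives $|\Cov(\eta_0,\eta_x)|\le Cze^{-c|x|}$, uniformly in the volume. We may therefore pass to the limit in the finite-volume identity $z\bar\rho'=\sum_x\Cov(\eta_0,\eta_x)$, and $\bar\rho$ is $C^1$. Given the sites outside $(r+1)\Z^d$, the remaining occupation variables are independent. By (i), each has conditional variance of mean at least $cz$. Hence $\chi\ge cz$.
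\end{proof}

\begin{lemma}[Bubley and Dyer \cite{BD}]\label{lem:gap}
Let $\alpha<1/(2|A|)$ and let $\Lambda$ be a large cube. Fix the configuration outside $\Lambda$ and a number $n\le\alpha|\Lambda|$ of particles in $\Lambda$. Under the uniform measure on the resulting class, every function $\Phi$ satisfies
\[
\Var(\Phi)\le\frac{C_\alpha}{|\Lambda|}\,\E\sum_{x\in\eta\cap\Lambda}\ \sum_{y\in\Lambda\text{ free for }\eta\setminus x}\big(\Phi((\eta\setminus x)\cup y)-\Phi(\eta)\big)^2 .
\]
In particular, single relocations within $\Lambda$ connect the class.
\end{lemma}

\begin{proof}
Label the particles and consider the following chain on $\Lambda^n$. Choose a label and a site of $\Lambda$ uniformly, and move that particle there if the site is free for all the others. Take two states that differ in one label, at positions $x$ and $x'$, and choose the same label in both.

If it is the differing label, propose the same site. The states then coalesce with probability at least $1-\alpha|A|-o(1)$. Otherwise, couple the proposals by an involution of $\Lambda$ that pairs as many sites as possible of $(x+A)\setminus(x'+A)$ with sites of $(x'+A)\setminus(x+A)$, and fixes the rest. A new disagreement then appears with probability at most $|A|/|\Lambda|$.

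The expected Hamming distance after one step is thus at most $1-(1-2\alpha|A|-o(1))/n$. By path coupling, the Lipschitz constant of any function contracts by this factor at each step. The admissible states form a closed set on which the chain is symmetric, so its spectral gap there is at least $c_\alpha/n$. This is the stated inequality.
\end{proof}

\section{Controls on the geometry}\label{app:geom}

\begin{proof}[Proof of Proposition \ref{prop:geom}, cases (a) and (b)]
We use the norm $\|y\|=|y_1|/r_1+|y_2|/r_2$ in case (a), and the sup norm in case (b).

\emph{Step 1: clearing a shell.} We claim that the following holds for all large $n$. Two admissible configurations are connected if they agree outside $\{\|y\|<n+5\}$, have the same number of particles inside it, and have none in $\{\|y\|<n\}$.

Call the points of $(2r+2)\Z^d$ of norm at most $n/2$ \emph{parking places}. There are at least $cn^d$ of them, while the shell holds at most $Cn^{d-1}$ particles. It suffices to move the particles of the shell, in order of increasing norm, to the parking places taken in a fixed order. Indeed, both configurations then lead to the same one.

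Let $y$ be the current position of the particle being moved, and suppose that $\|y\|\ge3n/4$. No other particle has norm in $(n/2,\|y\|)$.
\begin{itemize}
\item In case (a), $|y_i|\ge r_i$ for some $i$; say $y_2\ge r_2$. The jump to $y-e_2$ can be forbidden only by a particle $y'$ with $y_2'=y_2-r_2$ and $|y_1'-y_1|<r_1$. Then $n/2<\|y'\|\le\|y\|-1/r_1$, which is impossible.
\item In case (b), move each coordinate $y_i$ towards $0$ by $\min(|y_i|,r+1)$, in a single jump. A particle in conflict with the new site would have norm in $(n/2,\|y\|-1]$, which is again impossible.
\end{itemize}
So the particle reaches norm less than $3n/4$. The hyperplanes with one coordinate equal to $r+1$ modulo $2r+2$ are at distance greater than $r$ from all parking places. The particle can therefore follow them, by unit steps, to its own place.

\emph{Step 2: a mobile deficit.} Let $Z$ be admissible with at least $m$ points, and let $y\in\Z^d$. Let $Z_m(y)$ be $Z$ without its $m$ points closest to $y$, ties being broken lexicographically. The distance $n_y$ from $y$ to the $m$-th closest point is at least $cm^{1/d}$. For neighbouring $y$ and $y'$ we have $|n_y-n_{y'}|\le1$. So Step 1, centred at $y$ and with $n=n_y-2$, connects $Z_m(y)$ to $Z_m(y')$, provided that $m\ge m_0$. Hence all the configurations $Z_m(y)$, $y\in\Z^d$, are connected.

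\emph{Step 3.} Let $m=m_0+1$, take $R$ large, and let $\zeta$ and $x$ be as in Assumption \ref{ass:unlock}. There is room in $\Lambda_R$ for an admissible cluster $P$ of $m$ points, around some centre $y$, whose distance to $0$, $x$ and $\Lambda_R^c$ is much larger than $r$ and than its own radius. Put $Z=\zeta\cup P$. Then
\[
(Z\cup x)_m(y)=\zeta\cup x,\qquad(Z\cup x)_m(x)=Z_{m-1}(x).
\]
By Step 2, $\zeta\cup x$ is connected to $Z_{m-1}(x)$. In the same way $\zeta\cup0$ is connected to $Z_{m-1}(0)$. Step 2 also connects $Z_{m-1}(x)$ to $Z_{m-1}(0)$.
\end{proof}

\begin{proof}[Proof that $\rho_J\ge1/9$ for $2\times2$ squares]
Here $A=\{-1,0,1\}^2$. Fix a cube $Q$ and a large box. Let the particles of the box jump north or east, staying in the box, until no such jump is possible. Then every particle $y$ in the interior of the box has an \emph{east support} at some $y+(2,l)$ and a \emph{north support} at some $y+(l',2)$, with $|l|,|l'|\le1$.

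Let $W=\{0,1,2\}^2$. Away from the boundary, if a translate of $W$ contains a particle, then so does its shift by $(1,1)$. To see this, take the translate to be $W$ and put $W'=W+(1,1)$. By symmetry it suffices to consider three positions.
\begin{itemize}
\item A particle at $(2,0)$ has its north support in $W'$.
\item A particle at $(1,0)$ has its north support in $W'$ or at $(0,2)$, which is the mirror image of the first case.
\item A particle at $(0,0)$ has its east support at $(2,1)\in W'$, at $(2,0)$, or at $(2,-1)$. In the last case, the north support of that particle lies in $W'$.
\end{itemize}

Suppose that no translate of $Q$ is empty. Let $v$ be at distance at least $C_Q$ from the boundary. There is a particle within a bounded distance of $v-(L,L)$, where $L$ is a large constant depending on $Q$. Passing to an east support increases $y_1-y_2$ by $1$, $2$ or $3$, and passing to a north support decreases it by $1$, $2$ or $3$. After boundedly many such steps we reach a particle $y$ with $|(y_1-y_2)-(v_1-v_2)|\le2$. It lies in $v-(k,k)+W$ for some $k\ge0$. By the previous paragraph, $v+W$ contains a particle.

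The density in the box is then at least $1/9-o(1)$, and the jumps did not change it. Under a translation invariant law of density less than $1/9$, this fails with positive probability for a large box. Such a law is therefore not locked.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} H.~W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983).
\bibitem{BS} K. Bannai and M. Sasada, Varadhan's decomposition of shift-invariant closed $L^2$-forms for large scale interacting systems on the Euclidean lattice, arXiv:2111.08934.
\bibitem{BM} J. van den Berg and C. Maes, Disagreement percolation in the study of Markov fields, \emph{Ann. Probab.} 22 (1994).
\bibitem{BBGW} A. Berrens, V. Betz, J. Giesselmann and S. Walter, Hydrodynamic limits of finite range exclusion processes, arXiv:2610.21787.
\bibitem{BT} L. Bertini and C. Toninelli, Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle, \emph{J. Stat. Phys.} 117 (2004).
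\bibitem{BD} R. Bubley and M. Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, \emph{Proc. 38th FOCS} (1997).
\bibitem{CP} G.-Q. Chen and B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003).
\bibitem{DEKP} A.~V. Dyskin, Y. Estrin, A.~J. Kanel-Belov and E. Pasternak, Topological interlocking of platonic solids: a way to new materials and structures, \emph{Phil. Mag. Lett.} 83 (2003).
\bibitem{FGW} T. Funaki, C. Gu and H. Wang, Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process, arXiv:2404.12234.
\bibitem{FUY} T. Funaki, K. Uchiyama and H.-T. Yau, Hydrodynamic limit for lattice gas reversible under Bernoulli measures, in \emph{Nonlinear Stochastic PDEs}, IMA Vol. Math. Appl. 77 (1996).
\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli, Hydrodynamic limit for a particle system with degenerate rates, \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 45 (2009).
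\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou and S.~R.~S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988).
\bibitem{HP} D. Hadas and R. Peled, Columnar order in random packings of $2\times2$ squares on the square lattice, arXiv:2208.11769.
\bibitem{MGP} C.~T. MacDonald, J.~H. Gibbs and A.~C. Pipkin, Kinetics of biopolymerization on nucleic acid templates, \emph{Biopolymers} 6 (1968).
\bibitem{Q} J. Quastel, Diffusion of color in the simple exclusion process, \emph{Comm. Pure Appl. Math.} 45 (1992).
\bibitem{SS} G. Sch\"onherr and G.~M. Sch\"utz, Exclusion process for particles of arbitrary extension: hydrodynamic limit and algebraic properties, \emph{J. Phys. A} 37 (2004).
\bibitem{Sh1} A. Shapira, Hydrodynamic limit for the Kob--Andersen model, \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{Sh2} A. Shapira, Noncooperative models of kinetically constrained lattice gases, arXiv:2301.13559.
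\bibitem{V} S.~R.~S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II, in \emph{Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals}, Pitman Res. Notes Math. 283 (1993).
\bibitem{VY} S.~R.~S. Varadhan and H.-T. Yau, Diffusive limit of lattice gas with mixing conditions, \emph{Asian J. Math.} 1 (1997).
\end{thebibliography}

\end{document}
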